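\documentclass[onecolumn,nofootinbib,amsmath,amssymb,aps]{revtex4-2}
\usepackage[shortlabels]{enumitem}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\rb}{\bar r}

\begin{document}

\title{Nonsingular black holes in vacuum F(R) gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vacuum $F(R)$ gravity cannot resolve the singularity of a static, spherically symmetric black hole described by a single metric function. In this work, we treat the general case of two metric functions and show that nonsingular black holes do exist. For an open set of Lagrangians, which contains a cubic polynomial, we prove the existence of a one-parameter family of geodesically complete, asymptotically anti-de Sitter black holes with bounded curvature. Their interior is an expanding universe that approaches de Sitter space. We also obtain a family of such solutions in closed form, including asymptotically flat ones for a Lagrangian with an $R^{5/4}$ term. In all of them, $1+F_R$ changes sign on a regular sphere outside the horizon. We prove that this is the only possible mechanism: for arbitrary $F$ and arbitrary asymptotics, every black hole on which $1+F_R$ is not identically zero has such a sphere, is geodesically incomplete, or is the Nariai spacetime. Singularity resolution in these theories therefore requires negative Wald entropy.
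\end{abstract}

\maketitle

\section{Introduction}

General relativity (GR) predicts that black holes contain singularities \cite{Penrose}, and it is natural to ask whether higher-curvature terms can remove them without the help of matter. This has been achieved with infinite towers of corrections in five or more dimensions \cite{BCH}, and with non-polynomial curvature invariants in four dimensions \cite{BCR} (see also \cite{Mazza}).

The simplest higher-curvature theory is $F(R)$ gravity \cite{SF}. Laporte and Silva \cite{LS} recently reduced its static and spherically symmetric (SSS) vacuum equations for arbitrary $F$. Their strongest conclusion is that the central singularity cannot be resolved with a single metric function. For two metric functions they left the question open, suggesting that a horizon and a regular core might be imposed together. The closest earlier results on this question are the following:
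\begin{enumerate}[(a)]
\item Bronnikov excluded black holes with a regular center in GR with a canonical scalar field \cite{B01}. He also showed that, in scalar-tensor theories, the list of causal structures is not enlarged by \emph{conformal continuation} through a zero of the gravitational coupling \cite{B02}. Bronnikov and Chernakova studied such continuations in $F(R)$ gravity \cite{BC}. Their general construction is a local formal series, and both of their global examples are singular.
\item Regular black holes with an expanding interior, called black universes, are known in the presence of a phantom scalar field \cite{BF,BMD}. Regular black holes and bounces are also known with an independent, conformally coupled scalar field \cite{AC,BCMV}.
\item Regular metrics have been realized in mixed scalar-$F(R)$ theories by placing them at a double zero of the Lagrangian \cite{GCB}. The analogue in pure $F(R)$ gravity is the degenerate sector, where the equations fix only the constant value of $R$ and have serious pathologies \cite{CDD}. We exclude this sector throughout.
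\end{enumerate}
In this work, we show that pure $F(R)$ gravity has nonsingular black holes, and we determine the mechanism that all of them must use. To our knowledge, these are the first such solutions outside the degenerate sector. They need no additional field, and a single cubic Lagrangian supports a one-parameter family of them.

The paper is organized as follows. Section \ref{sec:eom} presents the field equations in a gauge that covers horizons and throats. Section \ref{sec:nogo} derives the necessary condition for singularity resolution (Result I). Section \ref{sec:exact} gives solutions in closed form (Result II). Section \ref{sec:open} proves existence for an open set of prescribed Lagrangians (Result III). We end with a discussion of the limitations of these solutions.

\section{Equations of motion and reconstruction}\label{sec:eom}

We set $G=1$ and use the action
\be
\Gamma=\frac1{16\pi}\int d^4x\sqrt{-g}\,f(R),\qquad f(R)=R+F(R),
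\ee
with $F$ smooth on an open interval containing the values taken by $R$. Subscripts denote derivatives, and we define
\be
\chi=1+F_R,\qquad U=R\chi-f,\qquad W=2f-R\chi .
\ee
The vacuum equations are
\be\label{eq:field}
\chi R_{\mu\nu}-\nabla_\mu\nabla_\nu\chi+g_{\mu\nu}\Box\chi=\tfrac12 f\,g_{\mu\nu},
\ee
and their trace is $3\Box\chi=W$. A solution is \emph{nondegenerate} if $\chi\not\equiv0$.

We write the SSS metric as
\be\label{eq:metric}
ds^2=-A(x)\,dv^2+2\,dv\,dx+r(x)^2d\Omega^2,\qquad h\equiv A/r^2 ,
\ee
where $x$ runs over an open interval $I$ on which $r>0$. Primes denote $d/dx$. The coordinate $x$ is an affine parameter along radial null geodesics. The functions $B$ and $\varphi$ of \cite{LS} are recovered from $A=Be^{\varphi}$ and $dx=e^{\varphi/2}dr$, but \eqref{eq:metric} also allows $r$ to have a minimum. Every polynomial invariant of the Riemann tensor is a polynomial in
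\be\label{eq:K}
K_1=-\frac{A''}2,\qquad K_2=-\frac{A'r'}{2r},\qquad K_3=K_2-\frac{Ar''}{r},\qquad K_4=\frac{1-Ar'^2}{r^2}.
\ee

Let $g^{(1)}$ and $g^{(2)}$ be the $(v,x)$ and angular parts of the metric. For any function $\chi(x)$ one has
\be\label{eq:split}
\chi R_{\mu\nu}-\nabla_\mu\nabla_\nu\chi=\Lambda_1g^{(1)}_{\mu\nu}+\Lambda_2g^{(2)}_{\mu\nu}-N\,\partial_\mu x\,\partial_\nu x,
\ee
\be
\Lambda_1=-\frac{(\chi r^2A')'}{2r^2},\qquad \Lambda_2=\frac{\chi-(\chi Arr')'}{r^2},\qquad N=\chi''+\frac{2\chi r''}{r}.
\ee
Hence \eqref{eq:field} says that $N=0$ and $\Lambda_1=\Lambda_2=f/2-\Box\chi$. Together with the trace, this gives
\begin{align}
r\chi''+2\chi r''&=0,\label{eq:E1}\\
(\chi r^4h')'&=-2\chi,\label{eq:E2}\\
\big(A(\chi r^2)'\big)'&=2\chi-r^2U,\label{eq:E3}\\
3(Ar^2\chi')'&=r^2W.\label{eq:E4}
\end{align}
The first two equations, which appear in \cite{BC}, do not contain $F$ explicitly. Using \eqref{eq:E1}, one can rewrite \eqref{eq:E3} as
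\be\label{eq:Ualg}
U=\frac{2\chi}{r^2}-h'(\chi r^2)'-6h\,r'(\chi r)' .
\ee

\subsection*{\textit{Recovering the full field equations}}

We will need two converse statements. Suppose that $A$, $r$ and $\chi$ satisfy \eqref{eq:E2}, and define $U(x)$ and $W(x)$ by \eqref{eq:E3} and \eqref{eq:E4}. Then $\Lambda_1=\Lambda_2$, and the left side of \eqref{eq:field} equals $\frac12(U+W)g_{\mu\nu}-N\partial_\mu x\partial_\nu x$. By the Bianchi identity, its divergence is $\frac12\chi\nabla_\nu R$. Taking the trace and the divergence, we find
\be\label{eq:bianchi}
\chi R=2U+W-AN,\qquad \chi R'=(U+W)'-\frac{2(r^2AN)'}{r^2}-A'N .
\ee

First, assume that \eqref{eq:E1} also holds. Then \eqref{eq:bianchi} gives $U'=R\chi'$. If $R'\neq0$, the function $f=R\chi-U$ can be regarded as a function of $R$. It obeys $f_R=\chi$, and \eqref{eq:field} is satisfied. This is the usual reconstruction method \cite{BS,MV}.

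Second, let $f$ be given, with $f_{RR}\ne0$. Then $U$ is a known function of $\chi$, with $U_\chi$ the inverse function of $f_R$ and $W=\chi U_\chi-2U$. Assume that \eqref{eq:E2}--\eqref{eq:E4} hold with these functions, on an interval where $A>0$ and $\chi$ has a single zero. Eliminating $R-U_\chi=-AN/\chi$ from \eqref{eq:bianchi} gives $(\chi r^4A^2N)'=0$. The constant vanishes at the zero of $\chi$. Therefore $N=0$ and $R=U_\chi$, and \eqref{eq:field} is again satisfied.

\section{Horizons, regular cores and singularities}\label{sec:nogo}

A \emph{regular center} is a finite end of $I$ where the metric closes off smoothly, with $r=0$ and $A>0$. A solution is \emph{radially complete} if each end of $I$ is infinite or a regular center. This is necessary for null geodesic completeness.

We call a solution a \emph{black hole} if $A$ has a zero $x_h$ that bounds a static interval $(x_h,x_e)$, the exterior, which does not end at a regular center. The end $x_e$ may be a spatial infinity or a cosmological horizon. No asymptotic condition is imposed.

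\subsection{\textit{Horizons and regular cores}}

The restrictions in this subsection are essentially those of \cite{B01,B02,BC}. We derive them directly, with no assumption on the sign of $\chi$.

For a nondegenerate solution, $\chi$ is a nontrivial solution of the linear equation \eqref{eq:E1}, so its zeros are simple. Define $\rho=-\frac12\chi r^4h'$. By \eqref{eq:E2},
\be\label{eq:rho}
\rho'=\chi,\qquad h'=-\frac{2\rho}{\chi r^4}.
\ee
The function $\rho$ vanishes at each zero of $\chi$. It also vanishes at a regular center, since $\rho=\chi(Arr'-\frac12r^2A')$. On the other hand, it is strictly monotonic wherever $\chi\neq0$. Thus $\chi$ has at most one zero, and none if there is a regular center.

If $\chi(x_0)=0$, then $\rho/\chi$ has the sign of $x-x_0$, so $x_0$ is the strict global maximum of $h$. If $\chi$ has no zero, $\rho/\chi$ vanishes at most once, passing from negative to positive values. In both cases $h$ has at most one critical point, which is its global maximum.

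It follows that the static region $\{A>0\}$ is connected, and that the horizons bounding it are simple. A black hole is therefore non-extremal and has $A<0$ for all $x<x_h$. It has no regular center, because a center would lie at an end of the only static region. In particular, the black holes with a regular core considered in \cite{LS} do not exist in the nondegenerate sector of any $F(R)$ theory.

\subsection{\textit{The necessary condition for completeness}}

Suppose that $\chi$ has no zero in the exterior of a black hole. A zero of $\chi$ maximizes $h$ and so must lie in the static region. Hence $\chi$ has no zero at all. From \eqref{eq:E1}, the positive function $\Omega=(|\chi|r^2)^{1/3}$ obeys
\be\label{eq:concave}
\Omega''=-\frac29\,\Omega\left(\frac{\chi'}{\chi}-\frac{r'}{r}\right)^2 .
\ee
This is the spherical case of the weighted Raychaudhuri equation behind the Bakry--\'Emery singularity theorems \cite{Case,LOW}. It requires no bound on $\chi$.

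If $\Omega'(x_h)>0$, concavity shows that every continuation of the interior within the class \eqref{eq:metric} ends within an affine distance $\Omega(x_h)/\Omega'(x_h)$ of the horizon. In general, a radially complete black hole has $I=\mathbb R$, and a positive concave function on $\mathbb R$ is constant. Then $\chi'/\chi=r'/r$ and $\chi'/\chi=-2r'/r$, so $\chi$ and $r$ are constant. Equation \eqref{eq:E2} becomes $A''=-2/r^2$, which is the Nariai spacetime. We have shown the following.

\medskip
\noindent\textbf{Result I.} \textit{For any $F$, consider a nondegenerate, radially complete SSS vacuum black hole other than Nariai. Then $I=\mathbb R$, and $1+F_R$ vanishes on exactly one sphere. This zero is simple and lies outside the horizon.}
\medskip

Since $\chi'=F_{RR}R'$, the Lagrangian must have a point with $F_R=-1$ and $F_{RR}\neq0$. Furthermore, $\chi$ has opposite signs at the horizon and at the far end of the exterior. If the effective Newton constant is positive far from the black hole, the Wald entropy \cite{Wald}
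\be
S=\pi\, r(x_h)^2\chi(x_h)
\ee
is negative. We now show that this remaining possibility is realized.

\section{The case of a reconstructed Lagrangian}\label{sec:exact}

\subsection{\textit{The metric}}

Let $a>0$ and $0<k<1$, and use $z\in(-1,1)$ as the radial coordinate. We take
\be\label{eq:sol}
\chi=z,\qquad dx=\frac{2a\,dz}{(1-z^2)^2},\qquad r=a\,\frac{1+kz}{1-z^2},\qquad A=\frac{r^2}{a^2}\,H(z),
\ee
\be\label{eq:H}
H(z)=H_++4\int_z^1\frac{t(1-t^2)}{(1+kt)^4}\,dt .
\ee
The integral is elementary. With $u=1+kz$, and up to an additive constant,
\be
H=\frac4{k^4}\left[\ln u+\frac3u-\frac{3-k^2}{2u^2}+\frac{1-k^2}{3u^3}\right].
\ee
Differentiating \eqref{eq:sol}, one finds
\be
r'=\frac{k+2z+kz^2}{2},\qquad \frac{r''}{r}=\frac{(1-z^2)^3}{2a^2}=-\frac{\chi''}{2\chi},\qquad \rho=\frac{az^2}{1-z^2},\qquad \rho'=z .
\ee
Hence \eqref{eq:E1} and \eqref{eq:E2} hold. The value of $H$ at $z=-1$ is $H_-=H_+-\Delta$, where
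\be
\Delta=4\int_0^1t(1-t^2)\left[\frac1{(1-kt)^4}-\frac1{(1+kt)^4}\right]dt>0 .
\ee
We choose
\be\label{eq:range}
0\le H_+<\Delta,
\ee
so that $H_-<0\leq H_+$. The function $H$ increases on $(-1,0)$ and decreases on $(0,1)$. It therefore has exactly one zero $z_h$ in $(-1,1)$, which is simple and negative.

\subsection{\textit{The Lagrangian}}

Substituting into \eqref{eq:Ualg} and using $R=dU/dz$, we obtain
\begin{align}
a^2U&=\frac{z(1-z^2)^2(3+5kz+3z^2+kz^3)}{(1+kz)^3}-\frac38H\left[(1+k)^2(1+z)^4-(1-k)^2(1-z)^4\right],\label{eq:Uex}\\
a^2R&=\frac{(1-z^2)^2(3+7kz+9z^2+5kz^3)}{(1+kz)^3}-\frac32H\left[(1+k)^2(1+z)^3+(1-k)^2(1-z)^3\right].\label{eq:Rex}
\end{align}
The Lagrangian is given parametrically by \eqref{eq:Rex} and
\be\label{eq:Fex}
F=(z-1)R-U .
\ee
For this to define an $F(R)$ theory, $R(z)$ must be monotonic on the whole interval. This is the nontrivial step. With $u=1+kz$ and $y=k+z$, one more derivative gives
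\be\label{eq:Rz}
a^2R_z=18\,uy\,(T-H),\qquad T=\frac{(1-z^2)^2(10kz^2+9z-k)}{9\,y\,u^4}.
\ee
At $z=-k$ this expression has the finite value $a^2R_z=-20k$. Elsewhere,
\be\label{eq:TH}
(T-H)_z=\frac{2k(1-z^2)^2}{9\,y^2u^5}\left(5u^2+5z\,uy+2y^2\right).
\ee
The quadratic form in $(u,y)$ has discriminant $25z^2-40<0$. Thus $T-H$ increases strictly on $[-1,-k)$ and on $(-k,1]$.

Now $T(\pm1)=0$. On $(-k,1)$ we have $y>0$ and $T-H<-H_+\le0$. On $[-1,-k)$ we have $y<0$ and $T-H\ge-H_->0$. Therefore
\be
R_z<0\qquad\text{for } -1\le z<1 .
\ee
The same inequalities \eqref{eq:range} that produce the horizon also make the Lagrangian single-valued. By Section \ref{sec:eom}, the metric solves \eqref{eq:field}, with a strictly concave $F$.

\subsection{\textit{Global structure}}

As $z\to\pm1$ one has $x\to\pm\infty$ and $r/|x|\to1\pm k$. Writing $\epsilon=1-z^2$, we have $r=O(\epsilon^{-1})$, $r''=O(\epsilon^2)$, $h'=O(\epsilon^3)$ and $h''=O(\epsilon^4)$. All four functions \eqref{eq:K} then tend to the limit of $-hr'^2$, namely
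\be
K_i\to\frac{R_\pm}{12},\qquad R_\pm=-\frac{12(1\pm k)^2H_\pm}{a^2}.
\ee
Since they are continuous on $\mathbb R$, they are bounded. Moreover, $r$ has a positive minimum and $A=O(x^2)$. By Appendix \ref{app:complete}, the Kruskal extension is geodesically complete.

In the region $z<z_h$ reached by infalling observers, $x$ decreases along every future-directed causal curve. Hence $z_h$ is an event horizon for the exterior. Behind it, the spacetime expands towards de Sitter space with curvature $R_->0$.

Here and below, we call an end \emph{asymptotically (anti)de Sitter} if the $K_i$ tend to a common nonzero constant and $r/|x|$ and $A/x^2$ have finite nonzero limits. For $H_+>0$ the exterior is asymptotically anti-de Sitter. In this case $R_z(1)<0$ as well, so $F$ is analytic on a neighborhood of $[R_+,R_-]$.

For $H_+=0$, the function $H$ has a double zero at $z=1$. Then $A$ and $Ar'^2$ are analytic in $1/r$, with
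\be\label{eq:AF}
(1+k)^2A=1+\frac{ka}{3r}+O(r^{-2}),\qquad Ar'^2=1+O(r^{-1}),
\ee
and the exterior is asymptotically flat. Integrating \eqref{eq:TH} and \eqref{eq:Rz} from $z=1$ gives $a^2R\simeq16k(1-z)^4/(1+k)^3$. Consequently,
\be\label{eq:F54}
F(R)=-\frac25\left(\frac{a^2(1+k)^3}{k}\right)^{1/4}R^{5/4}+O(R^{3/2})\qquad(R\to0^+).
\ee

\medskip
\noindent\textbf{Result II.} \textit{For $a>0$, $0<k<1$ and $0\le H_+<\Delta$, the metric \eqref{eq:sol} is a vacuum black hole of the theory \eqref{eq:Uex}--\eqref{eq:Fex}. It is geodesically complete and has bounded curvature. For $H_+>0$ it is asymptotically anti-de Sitter and $F$ is analytic. For $H_+=0$ it is asymptotically flat, and $F$ is analytic on $(0,R_-]$ and of class $C^1$ at $R=0$.}
\medskip

The asymptotically flat solutions do not conflict with the no-hair results of \cite{CJS}, which rely on $1+F_R>0$. By \eqref{eq:AF}, their Keplerian mass is $-ka/6$, so they repel distant test particles.

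\section{The case of a prescribed Lagrangian}\label{sec:open}

In the previous section the Lagrangian was adapted to the solution. We now show that no such tuning is needed. Where $\chi\neq0$, define the Einstein-frame field and potential,
\be
\psi=\ln|\chi|,\qquad V=\frac{U}{2\chi|\chi|},\qquad V_\psi=\frac{W}{2\chi|\chi|}.
\ee
The zeros of $W$ are the constant-curvature vacua. At such a zero,
\be\label{eq:vac}
V=\frac{R}{4|\chi|},\qquad V_{\psi\psi}=\frac{W_R}{2|\chi|F_{RR}} .
\ee
We assume that $F_{RR}<0$ on an open interval $J$, and impose two conditions:
\begin{enumerate}[(C1)]
\item $W$ has a zero $R_->0$ in $J$, at which $\chi<0$ and $W_R<0$.
\item There is an interval $[R_1,R_2]\subset J$ on which $\chi>0$ and $W$ has exactly one zero $R_+$. This zero is negative, lies in the interior, and has $W_R>0$. The interval contains a point $R_*$ with $\chi(R_*)=-\chi(R_-)$ and $V(R_*)>\max\{V(R_1),V(R_2)\}$.
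\end{enumerate}
By \eqref{eq:vac}, $R_-$ is a de Sitter minimum of $V$, and $R_+$ is an anti-de Sitter maximum. If $\chi(R_+)=-\chi(R_-)$, the last requirement holds automatically, with $R_*=R_+$. The conditions persist under $C^2$-small changes of $F$ on a compact neighborhood of $[R_1,R_-]$.

\medskip
\noindent\textbf{Result III.} \textit{Let $F$ satisfy these conditions. There is $a_0>0$ such that, for every $0<a<a_0$, the theory has a geodesically complete SSS vacuum black hole with bounded curvature, in which $1+F_R$ vanishes on a sphere of radius $a$. The exterior is asymptotically anti-de Sitter with curvature $R_+$. The interior is asymptotically de Sitter with curvature $R_-$.}
\medskip

Solutions with different $a$ are not isometric, so this is a one-parameter family in a fixed theory. An example is the cubic Lagrangian
\be\label{eq:cubic}
F(R)=\frac17\left(3\lambda-\frac{11R^2}{\lambda}+\frac{R^3}{\lambda^2}\right),\qquad\lambda>0 .
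\ee
In units $\lambda=1$, it has
\be
\chi=\tfrac17(3R-1)(R-7),\qquad W=-\tfrac17(R+2)(R+1)(R-3),\qquad F_{RR}=\tfrac17(6R-22).
\ee
The conditions hold with $J=(-\infty,11/3)$, $R_+=-1$ and $R_-=3$. Indeed, $\chi(R_\pm)=\pm32/7$, $W_R(R_+)=4/7$ and $W_R(R_-)=-20/7$. The scalar mass $m^2=W_R/(3F_{RR})$ is positive in the de Sitter vacuum. In the anti-de Sitter vacuum, of radius $L$, it satisfies $m^2L^2=-4/7$, above the Breitenlohner--Freedman bound \cite{BFb}. No lower degree can meet the conditions, since $W$ is linear when $F$ is quadratic.

The proof joins the two vacua through a small throat. The value of $|\chi|$ just outside the throat is then adjusted to make the horizon regular.

\subsection{\textit{The throat}}

We use $z=\chi$ as the independent variable, and set $p=Ar^2\chi'$ and $j=dx/dz=hr^4/p$. Let $\langle Y\rangle$ be the average of $Y$ between $0$ and $z$. Both $\rho$ and $A(\chi r^2)'-p=2\chi Arr'$ vanish at $z=0$. Hence \eqref{eq:E2}--\eqref{eq:E4} are equivalent to
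\be\label{eq:throat}
p_z=\frac{r^2Wj}{3},\qquad h_z=-\frac{2h}{p}\langle zj\rangle,\qquad r_z=\frac{r}{2p}\Big\langle\Big(2z-r^2U-\frac{r^2W}{3}\Big)j\Big\rangle .
\ee
At $z=0$ we impose
\be
r=a,\qquad A=1,\qquad\chi'=\frac{c}{2a},\qquad|\ln c-\psi_0|\le\varepsilon,
\ee
where $\psi_0=\ln|\chi(R_-)|$. For small $\varepsilon$, the interval $[-c,c]$ lies in $\chi(J)$. Appendix \ref{app:ode} provides a smooth local solution. By Section \ref{sec:eom}, it solves the full field equations.

Measuring $r$ and $x$ in units of $a$ removes $a$ from the data, and multiplies $U$ and $W$ in \eqref{eq:throat} by $a^2$. At $a=0$, the rescaled solution is
\be\label{eq:limit}
\chi=c\zeta,\qquad \frac ra=\frac1{1-\zeta^2},\qquad\frac{dx}{a}=\frac{2\,d\zeta}{(1-\zeta^2)^2},\qquad A=1 .
\ee
This is the spatial Schwarzschild wormhole, a vacuum solution of Brans--Dicke theory with $\omega=0$ \cite{Brans}. By continuous dependence, the rescaled solution and its first derivatives converge to \eqref{eq:limit} as $a\to0$. The convergence is uniform in $c$ and on each interval $|\zeta|\le\zeta_1<1$.

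\subsection{\textit{From the throat to a fixed radius}}

On each side of the throat we pass to the Einstein frame,
\be
|\chi|\,ds^2=-E^2B\,dt^2+\frac{d\rb^2}{B}+\rb^2d\Omega^2 .
\ee
The new variables, including $B$ from now on, are related to \eqref{eq:metric} by
\be\label{eq:dict}
\rb=|\chi|^{1/2}r,\qquad A=\frac{E^2B}{|\chi|},\qquad|dx|=\frac{E\,d\rb}{|\chi|}.
\ee
The side $\chi<0$ is treated by replacing $f$ with $-f$, which is already included in the definition of $V$. The field equations become the Einstein-scalar equations
\be\label{eq:EF}
(\rb EB)_{\rb}=E(1-\rb^2V),\qquad(\rb^2EB\psi_{\rb})_{\rb}=\tfrac23\rb^2EV_\psi,\qquad E_{\rb}=\tfrac34\rb\,\psi_{\rb}^2E .
\ee
With a dot denoting $\rb\,d/d\rb$ and $w=\dot\psi$, they give the closed system
\be\label{eq:sys}
B\dot w=-(1-\rb^2V)w+\tfrac23\rb^2V_\psi,\qquad\dot B=1-B-\rb^2V-\tfrac34Bw^2 .
\ee

For \eqref{eq:limit} one finds $w=2(1-\zeta^2)/(1+3\zeta^2)$ and $B=(1+3\zeta^2)^2/(16\zeta^2)$. Given $\eta>0$, we can thus choose $\zeta_1$ close to $1$, and then $a$ small, so that on each side the solution reaches a radius $\rb_1=O(a)$ where
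\be
|w|+|B-1|+|\psi-\ln c|\le\eta .
\ee

On either side, define
\be
B_0=1-\tfrac13\rb^2V(\psi_0),\qquad n=|w|+|B-B_0|,\qquad d=|\psi-\psi_0|,\qquad\gamma=|V_\psi(\psi_0)| .
\ee
Note that $\gamma=0$ on the side $\chi<0$. For small $n$, $d$ and $\rb$, the system \eqref{eq:sys} reads
\be
\dot w=-w+O\big(n^2+\rb^2(n+d+\gamma)\big),\qquad \dot B-\dot B_0=-(B-B_0)+O(n^2+\rb^2d).
\ee
Hence $\dot n\le-n/2+C\rb^2(\gamma+d)$, in the sense of upper derivatives. Here and below, $C$ denotes constants that depend only on $F$. Integrating twice gives
\begin{align}
n&\le n(\rb_1)(\rb_1/\rb)^{1/2}+C\rb^2(\gamma+\sup d),\\
|\psi-\psi(\rb_1)|&\le2n(\rb_1)+C\rb^2(\gamma+\sup d).
\end{align}
For $\rb\le\delta$ with $\delta$ small, the term $\sup d$ can be absorbed on the left of the second inequality. If $\varepsilon$ and $\eta$ are also small, these bounds keep $n$ and $d$ in the range where they were derived. The solution therefore reaches $\rb=\delta$ with $B>0$, and there
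\be\label{eq:neck}
|w|+|B-B_0|+|\psi-\ln c|\le C\left[\delta^2(\gamma+\varepsilon)+\eta\right].
\ee

\subsection{\textit{Matching to a regular horizon}}

On the side $\chi<0$, the de Sitter vacuum is $\psi=\psi_0$ and $B=B_0=1-\rb^2/\ell^2$, with $\ell^2=3/V(\psi_0)$. Consider solutions that are smooth at a horizon $\rb_h$, with $\psi(\rb_h)=\psi_h$ and $E(\rb_h)=1$. With averages now taken between $\rb_h$ and $\rb$, the first two equations in \eqref{eq:EF} become
\be\label{eq:hor}
\rb EB=(\rb-\rb_h)\langle E(1-\rb^2V)\rangle,\qquad\psi_{\rb}=\frac{2\langle\rb^2EV_\psi\rangle}{3\rb\langle E(1-\rb^2V)\rangle}.
\ee
For $(\rb_h,\psi_h)$ near $(\ell,\psi_0)$, the average in the denominator is close to $-2$ at the horizon. Appendix \ref{app:ode} then gives a $C^1$ two-parameter family of solutions with a simple horizon. Those close enough to de Sitter extend down to $\rb=\delta$ with $B>0$.

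We linearize this family at the de Sitter solution. Varying $\rb_h$ gives $\partial\psi/\partial\rb_h=0$ and $\partial B/\partial\rb_h=2/\rb$. Varying $\psi_h$ leaves $B$ unchanged to first order, while $\xi=\partial\psi/\partial\psi_h$ solves
\be
-\rb^2B_0\,\xi_{\rb}=\mu\int_{\rb}^{\ell}s^2\xi(s)\,ds,\qquad\xi(\ell)=1,\qquad\mu=\tfrac23V_{\psi\psi}(\psi_0)>0 .
\ee
Thus $\xi\ge1$ on $(0,\ell]$, and the flux on the left does not tend to zero at the origin. The Frobenius exponents there are $0$ and $-1$, so $\xi$ behaves as a positive multiple of $1/\rb$. It follows that
\be
\kappa(\delta)\equiv\frac{\delta\,\xi_{\rb}(\delta)}{\xi(\delta)}\to-1\qquad(\delta\to0).
\ee
By the inverse function theorem, the values of $(\psi,w,B)$ that this family takes at $\rb=\delta$ form a $C^1$ graph near the de Sitter values:
\be\label{eq:graph}
w=\mathcal G(\psi,B)=\kappa(\delta)(\psi-\psi_0)+o\big(|\psi-\psi_0|+|B-B_0|\big).
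\ee

We fix $\delta$ so that $-2<\kappa(\delta)<-\frac12$ and $C\delta^2\ll1$. We then take $\varepsilon$ small and $\eta\ll\varepsilon$. By \eqref{eq:neck} with $\gamma=0$, the solution coming from the throat has $(\psi,B)$ in the domain of $\mathcal G$ for every allowed $c$. For each sufficiently small $a$, the mismatch $D(c)=w-\mathcal G(\psi,B)$ is continuous, and
\be
D(c)=-\kappa(\delta)(\ln c-\psi_0)+O(\delta^2\varepsilon+\eta)+o(\varepsilon).
\ee
It is negative at $\ln c=\psi_0-\varepsilon$ and positive at $\ln c=\psi_0+\varepsilon$. Hence it vanishes for some $c$. For this $c$, uniqueness for \eqref{eq:sys} identifies the throat solution with a member of the family \eqref{eq:hor}, up to a constant rescaling of $E$. It therefore crosses a simple horizon smoothly, with $(\rb_h,\psi_h)$ close to $(\ell,\psi_0)$.

\subsection{\textit{The two asymptotic regions}}

Both ends can be treated together. Let $\sigma=1$ in the region $\chi>0$, $\rb\geq\delta$, and let $\sigma=-1$ behind the horizon. Define
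\be
\beta=\frac{\sigma B}{\rb^2},\qquad\nu=\frac{\sigma}{\rb^2},\qquad\mathcal V=-\sigma V,\qquad\mathcal E=\tfrac34\beta w^2+\mathcal V .
\ee
Then \eqref{eq:sys} becomes the autonomous system
\be\label{eq:auto}
\dot\psi=w,\qquad\beta\dot w=-(\nu+\mathcal V)w-\tfrac23\mathcal V_\psi,\qquad\dot\beta=\nu+\mathcal V-3\beta-\tfrac34\beta w^2,\qquad\dot\nu=-2\nu,
\ee
which implies
\be\label{eq:lyap}
\dot{\mathcal E}=-\tfrac34w^2(\nu+3\beta+\mathcal E).
\ee

In each case $\psi$ starts in a potential well. By this we mean a compact interval on which $\mathcal V>0$ has a single critical point, its minimum, and at whose endpoints $\mathcal V$ exceeds the initial value of $\mathcal E$.

For $\sigma=1$, the well is the image of $[R_1,R_2]$. Indeed, \eqref{eq:neck} gives $\mathcal E=\mathcal V(R_*)+O(\delta^2+\varepsilon+\eta+\eta^2/\delta^2)$ at $\rb=\delta$. By (C2), this is below the endpoint values when $\delta$, $\varepsilon$ and $\eta$ are chosen small, in that order.

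For $\sigma=-1$, the well is a fixed small interval around $\psi_0$. We start just behind the horizon, where $\beta>0$ and $\mathcal E$ is close to $V(\psi_0)$ for small $\varepsilon$.

In both wells $\nu+\mathcal V$ has a positive lower bound. For $\sigma=-1$ this follows from $\rb_h^2V(\psi_0)\simeq3$. As long as $\beta>0$, equation \eqref{eq:lyap} then shows that $\mathcal E$ is non-increasing, so $\psi$ stays in the well. The equation for $w$ gives $w\dot w<0$ when $|w|$ is large, so $w$ is bounded. The equation for $\beta$ now keeps $\beta$ between two positive constants. The solution thus exists for all larger $\rb$, has no further horizon, and stays in a compact set.

On its limit set, $\nu=0$ and $\mathcal E$ is constant. By \eqref{eq:lyap} and \eqref{eq:auto}, this forces $w=0$, $\mathcal V_\psi=0$ and $\beta=\mathcal V/3$. The solution therefore converges to the vacuum $R_\sigma$.

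Equation \eqref{eq:lyap} also gives $\int w^2\,d\ln\rb<\infty$, so $E$ has a finite positive limit. By \eqref{eq:dict}, $x$ covers the whole real line, and $r/|x|$ and $A/x^2$ have finite nonzero limits at both ends. Using \eqref{eq:auto} to eliminate derivatives, each $K_i$ is a smooth function of $(\psi,w,\beta,\nu)$, and so tends to $R_\sigma/12$. The curvature is thus bounded. Finally, $A$ has a single simple zero, so Appendix \ref{app:complete} gives geodesic completeness. As in Section \ref{sec:exact}, this zero is an event horizon for the exterior. This proves Result III.

\section{Summary and Outlook}

In this paper, we answered the question of singularity resolution for SSS black holes in vacuum $F(R)$ gravity with two metric functions. The obstruction found in \cite{LS} for a single metric function does not persist in general. Geodesically complete black holes with bounded curvature exist in closed form, and they form one-parameter families in an open set of theories that includes the cubic Lagrangian \eqref{eq:cubic}.

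We also showed that, apart from the Nariai spacetime and the degenerate sector, there is only one way to achieve this. The solution must have two ends, and $1+F_R$ must change sign exactly once, outside the horizon. This statement holds for every $F$ and does not depend on the asymptotics.

The existence of these solutions does not make them physically viable. Beyond the sphere $F_R=-1$ the effective Newton constant is negative, and so is the horizon entropy. Sign changes of this kind are associated with instabilities in related models \cite{Star,BG}, and we have not analyzed perturbations. Result I shows that this feature cannot be removed by a different choice of $F$.

Our constructions have further limitations. Result III covers small throats and imposes no particular falloff on the scalar mode at the anti-de Sitter boundary. The asymptotically flat examples have negative Keplerian mass, and their Lagrangian \eqref{eq:F54} is not twice differentiable at $R=0$. Following the families of Result III to larger $a$, and including rotation, are natural next steps.

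\appendix

\section{Geodesic completeness}\label{app:complete}

Suppose that $I=\mathbb R$, that $r$ has a positive lower bound, that $|A|\le C(1+x^2)$, and that $A$ has exactly one zero, which is simple. The Kruskal extension has the form
\be
ds^2=-2\,\Xi(XY)\,dX\,dY+r^2d\Omega^2,
\ee
where $\Xi>0$ is smooth and $x$ is a smooth monotonic function of $XY$.

Consider an equatorial geodesic with affine parameter $\tau$, energy $e$, angular momentum $l$ and squared norm $-\epsilon_0$. It obeys
\be
x_\tau^2=e^2-A\left(\epsilon_0+\frac{l^2}{r^2}\right)\le C'(1+x^2).
\ee
Hence $x$ is bounded on any bounded interval of $\tau$. The functions $\Xi$, $1/\Xi$ and $r$, and their derivatives with respect to $XY$, are then bounded. By the normalization condition, so is $X_\tau Y_\tau$. The geodesic equation for $X$ is
\be
(\Xi X_\tau)_\tau=\left[\frac{d\Xi}{d(XY)}X_\tau Y_\tau-\frac{l^2}{r^3}\frac{dr}{d(XY)}\right]X ,
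\ee
and the same equation holds for $Y$. Along the geodesic, these are linear equations with bounded coefficients, so $X$, $Y$, $X_\tau$ and $Y_\tau$ remain bounded. The geodesic stays in a compact subset of the tangent bundle and can be continued. Thus all timelike, null and spacelike geodesics are complete.

\section{Local solutions at the throat and the horizon}\label{app:ode}

The system \eqref{eq:throat}, and the system for $(\psi,E)$ obtained from \eqref{eq:hor} and \eqref{eq:EF}, both have the form
\be
\frac{d\mathbf y}{dt}=\mathbf G\big(t,\mathbf y,\langle\mathbf Y\rangle\big),\qquad\langle\mathbf Y\rangle(t)=\int_0^1\mathbf Y\big(st,\mathbf y(st)\big)\,ds .
\ee
Here $t=z$ or $t=\rb-\rb_h$, and $\mathbf G$ and $\mathbf Y$ are smooth in their arguments and in the parameters.

Averaging has norm one on $C^0[-t_1,t_1]$. For small $t_1$, the integrated equation is therefore a contraction on a ball in this space, uniformly for nearby data and parameters. The uniform contraction principle gives a unique solution, with $C^1$ dependence on the data and parameters. Averaging also preserves each class $C^n$, so the solution is smooth in $t$ by induction.

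For $t\neq0$, the quantity $t\langle\mathbf Y\rangle$ is an ordinary primitive of $\mathbf Y$. Adding it as an unknown gives a regular system of differential equations, to which the usual continuation and dependence theorems apply.

\end{document}
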